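# Exact Limits of Efficiency and Power beyond the Carnot Value in the Internal Cycles of a Quantum Heat Engine with Finite Reservoirs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum heat engine between two finite reservoirs can exceed the Carnot efficiency $\eta_C$ in its internal cycles. The effect has been calculated to first order in the inverse heat capacities, for one slowly driven protocol. We determine how large it can be and at what power it is available. We derive a finite-time bound that holds for all heat capacities, protocols and driving speeds, and show that harmonic oscillators saturate it. The resulting power–efficiency frontier has a closed form and extends to $(1+\kappa)\eta_C$, where $\kappa$ is the ratio of the heat capacities of the working substance and the hot reservoir. Above an explicit threshold in $\kappa$, even the efficiency at maximum power exceeds $\eta_C$. We also find the optimal spectrum of a $d$-level working substance in the quasistatic limit, and solve the optimization of the average power when the reservoirs must be reset.

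---

The Carnot efficiency and the Curzon–Ahlborn efficiency at maximum power [1] refer to inexhaustible reservoirs and a working substance (WS) that returns to its initial state. Finite reservoirs have been studied through the maximum work [2], optimal endoreversible cycles [3], power–efficiency relations in linear response [4,5], and microscopic models [6–8]. In these studies the WS is cyclic or stationary. Forms of the second law that allow its state to change are known [9,10], but they do not say what can be achieved in a given time.

Yan *et al.* [11] observed that a WS which follows the falling temperature of a finite hot reservoir can exceed the Carnot efficiency until the reservoirs are reset. They obtained the efficiency and maximum power of this internal cycle for a four-step protocol, to first order in the inverse heat capacities and in the inverse durations. This leaves open the largest possible excess, the best WS, and the power at which an excess survives. Related tools exist for infinite baths. Heat currents are bounded by the entropy production [12], the power of slowly driven cycles is bounded by the heat capacity of the WS [13], and a classical oscillator obeys Newton's law of cooling [14,15].

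Here we optimize the internal cycle without either expansion. We show that Newton's law holds as an inequality for quantum thermal contacts at any driving speed. In entropy variables this inequality can be integrated exactly, however the reservoir temperatures drift. We thereby replace the efficiency and power formulas of Ref. [11] by sharp bounds over all protocols, and construct cycles that approach them.

## I. Model and protocol

We set $k_B=\hbar=1$. The reservoirs have constant heat capacities $\mathcal C_h,\mathcal C_c$ and initial temperatures $T_h>T_c$. We write $r=T_c/T_h$ and $\eta_C=1-r$. The WS starts in the Gibbs state at $T_h$ of a Hamiltonian $H_0$ that is not a multiple of the identity. The equilibrium energy, entropy and heat capacity for $H_0$ are $u(T)$, $s(T)$ and $\mathcal C_S(T)$.

An *internal cycle* is any process of duration $\tau$ that restores $H_0$, cools the hot reservoir to some $T_h'<T_h$, and leaves the WS in the Gibbs state at $T_h'$. One round of Ref. [11] is an example, and so is any sequence of rounds. The state $\rho$ of the WS and the reservoir temperatures $\Theta_k(t)$, $k=h,c$, evolve as

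$$
\dot\rho=-i[H,\rho]+\sum_k\chi_k\mathcal L_k\rho,\qquad 
\mathcal C_k\frac{\dot\Theta_k}{\Theta_k}=-J_k,\qquad 
J_k=\frac{\chi_k\,{\rm Tr}[H\mathcal L_k\rho]}{\Theta_k}.
\tag{1}
$$

Here $\mathcal L_k$ is a thermal dissipator for $H(t)$ at temperature $\Theta_k(t)$. The drive $H(t)$ may include quenches and may create coherence. The switching functions obey $\chi_k\ge0$ and $\chi_h+\chi_c\le1$, which includes alternating contacts.

Let $T_c'$ be the final cold temperature. The heat taken in is $Q_h=\mathcal C_h(T_h-T_h')$ and the heat released is $Q_c=\mathcal C_c(T_c'-T_c)$. With $\Delta u=u(T_h)-u(T_h')$, the work, efficiency and power are

$$
W=Q_h+\Delta u-Q_c,\qquad \eta=W/Q_h,\qquad P=W/\tau .
\tag{2}
$$

We consider cycles with $W>0$. With $\Delta s=s(T_h)-s(T_h')$, define

$$
x=\mathcal C_h\ln\frac{T_h}{T_h'},\qquad y=\mathcal C_c\ln\frac{T_c'}{T_c},\qquad z=x+\Delta s,\qquad \sigma=y-z .
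\tag{3}
$$

Thus $z$ is the entropy given up by the hot reservoir and the WS together, and $\sigma$ is the entropy production. The released heat is $Q_c=R(y)$, where $R(y)=\mathcal C_cT_c(e^{y/\mathcal C_c}-1)$.

Two kinds of constants characterize the engine. The first is an upper bound $N$ on $\mathcal C_S(T)$ for $T\le T_h$, and we put $\kappa=N/\mathcal C_h$. For a $d$-level system one may always take [16]

$$
N_d=\max_{g>0}\,g^2q(g)[1-q(g)],\qquad q(g)=\frac{d-1}{e^g+d-1}.
\tag{4}
$$

One has $N_2\approx0.44$ and $\frac14\ln^2(d-1)\le N_d<\frac14\ln^2(d-1)+1$.

The second kind are the conductances $K_h,K_c$. Let $\dot S_k=-\chi_k{\rm Tr}[(\mathcal L_k\rho)\ln\rho]$ and $\dot\sigma_k=\dot S_k-J_k\ge0$. A contact has conductance at most $K_k$ if, at all times,

$$
J_k\dot S_k\le\chi_kK_k\,\dot\sigma_k .
\tag{5}
$$

Newton's law of cooling gives equality. Appendix A1 proves Eq. (5) in the following cases.

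1. A finite-dimensional WS with any Lindblad dissipator obeying detailed balance. Here $\mathcal L_k=\sum_j(\gamma_j^+\mathcal D[X_j]+\gamma_j^-\mathcal D[X_j^\dagger])$, with $[H,X_j]=\omega_jX_j$ and $\gamma_j^+/\gamma_j^-=e^{-\omega_j/\Theta_k}$. Any upper bound on $N_2\sum_j(\gamma_j^++\gamma_j^-)\|X_j^\dagger X_j+X_jX_j^\dagger\|$ serves as $K_k$.
2. A $d$-level WS that relaxes to the instantaneous Gibbs state $\pi_k$ according to $\mathcal L_k\rho=\Gamma_k(\pi_k-\rho)$. Here $K_k=N_d\Gamma_k$.
3. A set of $N$ oscillators with $H=\omega(t)\hat n$, where $\hat n$ is the total number operator, each thermally damped at rate $\Gamma_k$. Here $K_k=N\Gamma_k$ and $\mathcal C_S\le N$.

## II. Internal cycle process

We first allow unlimited time. Since $\sigma\ge0$,

$$
\eta\le1+\frac{\Delta u-R(z)}{Q_h}.
\tag{6}
$$

Equality is reached quasistatically by rescaling $H_0$, so that the cold step removes entropy $z$ from the WS and the hot step returns $x$. If the WS holds too little entropy for one such round, the process is divided into several. Expanding at fixed $x$ gives

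$$
\eta-\eta_C\simeq\eta_C\frac{\mathcal C_S}{\mathcal C_h}-\frac{rx}{2}\Big(\frac1{\mathcal C_h}+\frac1{\mathcal C_c}\Big),
$$

which is the quasistatic limit of Eq. (4) of Ref. [11].

The inequalities $\Delta u\le\kappa Q_h$, $Q_h+\Delta u<T_hz$ and $Q_c>T_cz$ yield the ceiling

$$
\eta=\Big(1+\frac{\Delta u}{Q_h}\Big)\Big(1-\frac{Q_c}{Q_h+\Delta u}\Big)<\eta_*\equiv(1+\kappa)\eta_C .
\tag{7}
$$

Equations (6) and (7) use only the second law. They therefore also hold for exact unitary dynamics from a product of Gibbs states, at any coupling, if $T_k'$ is defined by the final mean energy of reservoir $k$ [9].

Our first main result identifies the best WS. Fix $d$ and the heat intake $Q_h$, and suppose that

$$
\mathcal C_c\ln(T_h'/T_c)\ge(\mathcal C_h+N_d)\ln(T_h/T_h'),
\tag{8}
$$

which prevents the reservoir temperatures from crossing in a reversible cycle. *Then, among all $d$-level Hamiltonians, Eq. (6) is maximized by one ground state below $d-1$ degenerate levels* (Appendix A2). Only the gap remains to be chosen. If $Q_h$ is also free, the supremum over all $d$-level engines is, for any heat capacities,

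$$
\sup\eta=\Big(1+\frac{N_d}{\mathcal C_h}\Big)\eta_C .
\tag{9}
$$

It is approached as $Q_h\to0$ with the gap $g_*T_h$, where $g_*$ is the maximizer in Eq. (4).

We now turn to finite durations. Put $a=K_h^{-1/2}$ and $b=K_c^{-1/2}$. Our second main result is that *every internal cycle satisfies*

$$
\tau\ge\tau_0+\frac{(ax+bz)^2}{\sigma},\qquad \tau_0=(a^2+2ab)x+b^2z
\tag{10}
$$

(Appendix A3). Hence $\tau>\tau_0$, and

$$
\eta\le1+\frac1{Q_h}\left[\Delta u-R\!\left(z+\frac{(ax+bz)^2}{\tau-\tau_0}\right)\right].
\tag{11}
$$

This holds to all orders in $1/\mathcal C_k$ and $1/\tau$. The minimal time $\tau_0$ is invisible at leading order in slow driving.

The dependence on $H_0$ can be eliminated. Define

$$
m=\frac1{1+\kappa},\qquad L=am+b,\qquad A=(a^2+2ab)m+b^2,
$$

and $E(z)=(\mathcal C_h+N)T_h[1-e^{-z/(\mathcal C_h+N)}]$. Every internal cycle then obeys

$$
\tau\ge Az+\frac{L^2z^2}{\sigma},\qquad W\le E(z)-R(z+\sigma),\qquad 
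\eta\le(1+\kappa)\left[1-\frac{R(z+\sigma)}{E(z)}\right].
\tag{12}
$$

Section IV B shows that, for every $z,\sigma>0$, a single round with $N$ oscillators approaches equality in all three relations at once. No other WS with the same $N$ and $K_k$, no coherent drive and no increase in the number of rounds can do better.

Optimizing Eq. (12) gives our third main result. With $D_0=rL^2$ and $D_1=rL^2+A\eta_C$, define

$$
\mathcal P(\eta)=\frac{T_h\eta_C^2}{\dfrac{D_0}{1-\eta/\eta_*}+\dfrac{D_1}{\eta/\eta_*}},\qquad 0<\eta<\eta_* .
\tag{13}
$$

The maximum of this function and its position are

$$
P_m=\frac{T_h\eta_C^2}{(\sqrt{D_0}+\sqrt{D_1})^2},\qquad 
\eta_m=\frac{(1+\kappa)\eta_C}{1+\sqrt{D_0/D_1}} .
\tag{14}
$$

*The supremum of the power over all internal cycles with efficiency at least $\eta$ is $\mathcal P(\eta)$ for $\eta_m\le\eta<\eta_*$, and $P_m$ for $\eta\le\eta_m$.* It is approached by short cycles, $z\to0$ at fixed $\sigma/z$.

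As $\kappa\to0$, Eq. (14) reduces to the Curzon–Ahlborn values $P_C=(\sqrt{T_h}-\sqrt{T_c})^2/(a+b)^2$ and $\eta_{CA}=1-\sqrt r$. Both $A$ and $L$ decrease with $\kappa$. At fixed conductances, $P_m$ therefore increases strictly with $\kappa$ for every temperature ratio, towards $(1+a/b)^2P_C$.

For $a=b$ the first-order enhancement is $P_m/P_C-1\simeq\kappa(3+\sqrt r)/4$. This coefficient differs from that of Ref. [11], which fixes the slow-driving time parameters of the two steps at equal magnitudes. Those parameters depend on the strokes, and we fix the couplings instead.

Since $A-L^2=a^2m(1-m)>0$, we have $D_0/D_1<r$. It follows that

$$
\eta_m>(1+\kappa)\eta_{CA},\qquad\text{and}\qquad \eta_m>\eta_C\iff\kappa^2D_1>D_0 .
\tag{15}
$$

In particular, the Carnot value is exceeded *at maximum power* whenever $\kappa\ge\sqrt{T_c/T_h}$. For example, $\kappa=1$, $r=1/2$ and $a=b$ give $\eta_m=\sqrt{19}/(3+\sqrt{19})\approx0.59$ and $P_m\approx1.72P_C$. Below the threshold in Eq. (15), the supremum of the power compatible with $\eta\ge\eta_C$ is

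$$
\mathcal P(\eta_C)=\frac{\kappa\,T_h\eta_C^2}{(1+\kappa)(D_0+\kappa D_1)} .
\tag{16}
$$

## III. External cycle process

In the reset, infinite baths restore both reservoirs and the WS to their initial temperatures at fixed $H_0$. The hot bath supplies $Q_h+\Delta u$, so the efficiency of the complete cycle is

$$
\eta^e=\frac{\eta}{1+\Delta u/Q_h}\le1-\frac{R(z+\sigma)}{E(z)}<\eta_C .
\tag{17}
$$

The internal excess is thus borrowed from the energy of the WS and repaid in the reset, at every reservoir size.

If the reset takes a fixed time $\tau_e>0$, the relevant power is $W/(\tau+\tau_e)$. Reference [11] optimized it numerically over the number and durations of the rounds. By Eq. (12), its supremum over all protocols and all WSs with the given constants is

$$
P^e=\max_{z,\sigma>0}\frac{E(z)-R(z+\sigma)}{Az+L^2z^2/\sigma+\tau_e},
\tag{18}
$$

and one round suffices to approach it. The maximizer is unique (Appendix A4) and satisfies

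$$
\frac{\sigma}{z}=L\sqrt{\frac{P^e}{T_c'}},\qquad P^e=P_m(T_h',T_c').
\tag{19}
$$

Here $T_h'=T_he^{-z/(\mathcal C_h+N)}$ and $T_c'=T_ce^{(z+\sigma)/\mathcal C_c}$, and $P_m(T_h',T_c')$ is Eq. (14) at these temperatures. The reservoirs should therefore be reset when the maximum power they still offer has fallen to the average power. This is a stopping rule of the marginal-value type [17].

## IV. Concrete system

Both examples use the same two parameters. Given $z,\sigma>0$, set $x=mz$, $y=z+\sigma$, and

$$
\sigma_h=\frac{ax\,\sigma}{ax+by},\qquad \sigma_c=\frac{by\,\sigma}{ax+by},\qquad 
\mu_h=\frac{x}{x+\sigma_h},\qquad \mu_c=\frac{y}{y-\sigma_c}.
\tag{20}
$$

The number $\mu_k$ will be the ratio of the temperature of the WS to that of the reservoir it touches. The reference durations are

$$
\tau_h=\frac{a^2x}{1-\mu_h}=a^2\Big(\frac{x^2}{\sigma_h}+x\Big),\qquad 
\tau_c=\frac{b^2y}{\mu_c-1}=b^2\Big(\frac{y^2}{\sigma_c}-y\Big).
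\tag{21}
$$

Their sum is $Az+L^2z^2/\sigma$.

### A. Two-level system

Take a ground state and a $(d-1)$-fold excited level, with the contacts of case 2 and $N=N_d$. The qubit is $d=2$. Start with the gap $g_*T_h$. Couple to the cold reservoir at the gap $\mu_cg_*T_c$, then to the hot reservoir at the gap $\mu_hg_*T_h$, and restore the initial gap. Let $z\to0$ at fixed $\epsilon=\sigma/z$.

To leading order in $z$, the excited population changes at the rate $\Gamma_k[q(\mu_kg_*)-q(g_*)]$. Therefore

$$
J_k=\Gamma_k\bar{\mathcal C}_k(1-\mu_k),\qquad \dot S_k=J_k/\mu_k,
$$

where $\bar{\mathcal C}_k$ is the heat capacity at the applied gap, averaged between the temperatures $\mu_kT_k$ and $T_k$. Equation (20) gives $1/\mu_h-1\le a\epsilon/b$ and $\mu_c-1\le\epsilon$. The heat capacity is stationary at $g_*$, so $\bar{\mathcal C}_k=N_d[1-O(\epsilon^2)]$.

Lengthen each duration in Eq. (21) by the factor $N_d/\bar{\mathcal C}_k$. The reservoirs then exchange the entropies $x$ and $y$, while the entropy of the WS changes by $x/\mu_h-y/\mu_c=-\kappa x$. This is the end condition to first order in $z$. The mismatch in the final population has a nonzero derivative with respect to $\tau_h$, so an $O(z^2)$ adjustment of $\tau_h$ meets the condition exactly.

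In the limit, the efficiency is $\eta=(1+\kappa)(\eta_C-r\epsilon)$ and the power is at least $\mathcal P(\eta)\min_k\bar{\mathcal C}_k/N_d$. Hence, for $\eta\ge\eta_m$, the optimal power over all $d$-level engines of case 2 with efficiency at least $\eta$ lies between

$$
[1-O(\epsilon^2)]\,\mathcal P(\eta)\quad\text{and}\quad\mathcal P(\eta),\qquad 
\epsilon=\frac{\eta_*-\eta}{(1+\kappa)r}.
\tag{22}
$$

The error constant depends only on $d$ and $\Gamma_h/\Gamma_c$.

For $\eta\ge\eta_C$ we have $\epsilon<\kappa\eta_C/r$. For large $\mathcal C_h$, Eq. (13) therefore gives the whole frontier beyond the Carnot value with relative error $O(\mathcal C_h^{-2})$. In particular, for equal rates $\Gamma$,

$$
\sup_{\eta\ge\eta_C}P=\frac{\Gamma N_d^2\,(T_h-T_c)^2}{4\,\mathcal C_hT_c}\left[1+O(\mathcal C_h^{-1})\right].
\tag{23}
$$

This grows as $\ln^4d$, whereas the excess efficiency in Eq. (9) grows as $\ln^2d$.

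### B. Harmonic oscillator system

In case 3 the state remains thermal. The occupation of each oscillator obeys $\dot n=\Gamma_k(n_k-n)$, with $n_k=(e^{\omega/\Theta_k}-1)^{-1}$. Run a cold step and then a hot step, joined by quenches, with the frequency

$$
\omega(t)=\Theta_k(t)\ln\left[1+\frac{\mu_k}{n(t)}\right].
\tag{24}
$$

Then $n_k=n/\mu_k$, so $n(t)$ is an exponential with rate $\Gamma_k(1/\mu_k-1)$. This makes $J_k(t)$ explicit, and $\Theta_k(t)$ follows by integrating Eq. (1).

Let $\omega(0)/T_h\to0$, so that $n\to\infty$. Uniformly on bounded time intervals,

$$
J_k\to K_k(1-\mu_k),\qquad \dot S_k\to K_k(1/\mu_k-1),\qquad \mathcal C_S\to N .
$$

With the durations (21), the reservoirs exchange the entropies $x$ and $y$, and the entropy of the WS changes by $-\kappa x$. Thus $n(\tau)/n(0)\to e^{-x/\mathcal C_h}=T_h'/T_h$, which is the end condition.

At large finite $n(0)$ the end condition can be met exactly. Its logarithmic mismatch converges to a strictly monotone function of $\tau_h$ that vanishes at the value (21), so it has a zero nearby.

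In the limit, $Q_h+\Delta u=E(z)$ and $\Delta u=\kappa Q_h$. Equations (10)–(12) all become equalities. This proves that they are sharp, together with Eqs. (13), (14), (16) and (18), for all reservoir heat capacities and damping rates.

## V. Discussion and conclusions

The finite-time results concern the master equation (1), in which each reservoir stays in internal equilibrium and quenches take no time. Within this model, the frontier is exact for oscillators and for the class of all WSs with given $N$ and $K_k$. For a fixed finite dimension, we have the exact optimum in the quasistatic limit and the two-sided estimate (22) at finite power. The exact $d$-level frontier far from $\eta_*$ remains open.

We have found the largest efficiency of an internal cycle, the spectrum that achieves it, and the power available at each efficiency. The frontier depends only on the temperatures, the two conductances and the ratio $\kappa$. Operation beyond the Carnot value has a power of order $\kappa$ when the WS is small, and it includes the maximum-power point once the WS is comparable to the hot reservoir.

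## Appendix A. Derivations

### 1. The contact inequality

Suppress the index $k$ and the factor $\chi_k$. Equation (5), together with $\dot\sigma\ge0$, is equivalent to

$$
\begin{pmatrix}\dot\sigma&J\\ J&K-J\end{pmatrix}\ge0,
\tag{A1}
$$

because the determinant is $K\dot\sigma-J\dot S$. This condition is preserved under sums and time integrals.

*Case 2.* Let $\delta=\pi-\rho$ and $f(\lambda)=S(\rho+\lambda\delta)$, where $S$ is the von Neumann entropy. Then $\dot S=\Gamma f'(0)$ and $J=\Gamma f'(1)$. In the eigenbasis of $\rho+\lambda\delta$, with eigenvalues $p_i$,

$$
f'=\sum_i\delta_{ii}(-\ln p_i-f),\qquad 
-f''=\sum_{ij}|\delta_{ij}|^2\frac{\ln p_i-\ln p_j}{p_i-p_j}\ge\sum_i\frac{\delta_{ii}^2}{p_i}.
$$

The variance of $-\ln p_i$ is at most $N_d$ (Ref. [16]; see also Sec. A2). The Cauchy–Schwarz inequality therefore gives

$$
f'^2\le-N_df''.
\tag{A2}
$$

This is the concavity of $e^{S/N_d}$, known from Ref. [18].

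The function $f'$ is nonincreasing, so $\dot\sigma\ge0$. If $f'(0)f'(1)\le0$, Eq. (5) is immediate. Otherwise $f'$ has no zero on $[0,1]$, and Eq. (A2) reads $(1/f')'\ge1/N_d$. Integrating, and multiplying by $f'(0)f'(1)>0$, gives

$$
f'(0)f'(1)\le N_d[f'(0)-f'(1)].
$$

This is Eq. (5) with $K=N_d\Gamma$.

*Case 3.* For one oscillator, let $f(\lambda)$ be the thermal entropy at occupation $\nu=n+\lambda(n_k-n)$, and put $g=\ln(1+1/\nu)$. Then

$$
\frac{f'^2}{-f''}=g^2\nu(\nu+1)=\frac{(g/2)^2}{\sinh^2(g/2)}\le1 .
$$

The same argument gives $K=\Gamma$, and the conductances of the $N$ oscillators add.

*Case 1.* Consider one pair $X,X^\dagger$. In the eigenbasis of $\rho$, put $w_{il}=|\langle l|X|i\rangle|^2$ and $F_{il}=w_{il}(\gamma^+p_i-\gamma^-p_l)$. The pair contributes

$$
J=\sum_{il}F_{il}\ln\frac{\gamma^-}{\gamma^+},\qquad \dot S=\sum_{il}F_{il}\ln\frac{p_i}{p_l}.
$$

Each term has the form of case 2 for a qubit. Its excited population is $p_l/(p_i+p_l)$, its equilibrium population is $\gamma^+/(\gamma^++\gamma^-)$, and its rate is $w_{il}(\gamma^++\gamma^-)(p_i+p_l)$. These rates sum to $(\gamma^++\gamma^-){\rm Tr}[\rho(X^\dagger X+XX^\dagger)]$. Adding the matrices (A1) over all terms and pairs proves the claim.

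### 2. The optimal spectrum

Call a distribution $(1-q,\frac q{d-1},\dots,\frac q{d-1})$, with $q=q(g)$ and $g>0$, a degenerate state. Its entropy takes each value $S\in(0,\ln d)$ exactly once. Let $c(S)=g^2q(1-q)$ be its heat capacity.

We first show that any $d$-level distribution with entropy $S$ has ${\rm Var}(-\ln p_i)\le c(S)$. This extremal property and the method of proof go back to Refs. [16,18].

Maximize $\sum_ip_i\ln^2p_i$ at fixed normalization and entropy. A maximizer exists and has positive variance. It thus has two distinct nonzero entries, with respect to which the two constraints have independent gradients.

No entry vanishes. Indeed, raising a zero entry to a small $\xi$ and compensating with those two entries would gain $\xi\ln^2\xi-O(\xi|\ln\xi|)>0$.

The Lagrange condition is a monic quadratic equation in $\ln p_i$, so the entries take exactly two values $p_+>p_-$. The second derivative of the Lagrangian with respect to an entry equal to $p_+$ is $\ln(p_+/p_-)/p_+>0$. If two entries equalled $p_+$, moving them in opposite directions would be tangent to the constraints and have positive second variation. This is impossible at a maximum, so the maximizer is the degenerate state.

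Now take any $H_0$. Choose the degenerate Hamiltonian whose entropy $\hat s(T)$ satisfies $\hat s(T_h)=s(T_h)$. The heat capacity of a Gibbs state is the variance of $-\ln p_i$, so

$$
\frac{ds}{d\ln T}\le c(s),\qquad \frac{d\hat s}{d\ln T}=c(\hat s).
$$

Dividing by $c$ and integrating from $T$ to $T_h$ shows that $s(T)\ge\hat s(T)$ for all $T\le T_h$. Put $\Delta=s(T_h')-\hat s(T_h')\ge0$, so that $\hat z=z+\Delta$. From

$$
\Delta u=T_hs(T_h)-T_h's(T_h')-\int_{T_h'}^{T_h}s\,dT
$$

we get $\Delta\hat u-\Delta u\ge T_h'\Delta$.

On the other hand, $\hat z\le(\mathcal C_h+N_d)\ln(T_h/T_h')$, so Eq. (8) gives $R'(\hat z)\le T_h'$. Convexity of $R$ then gives $R(\hat z)-R(z)\le T_h'\Delta$. Therefore $\Delta\hat u-R(\hat z)\ge\Delta u-R(z)$, and the degenerate spectrum is at least as efficient as $H_0$.

### 3. The finite-time bound and the frontier

Equation (1) gives exactly $\int J_h\,dt=x$ and $\int J_c\,dt=-y$. In this section let $\sigma_k=\int\dot\sigma_k\,dt$ and $\tau_k=\int\chi_k\,dt$ for an arbitrary cycle. Then $\sigma_h+\sigma_c=\sigma$ and $\tau_h+\tau_c\le\tau$. Integrating Eq. (A1) and taking determinants yields

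$$
x^2\le\sigma_h(K_h\tau_h-x),\qquad y^2\le\sigma_c(K_c\tau_c+y).
$$

Since $x,y>0$, both $\sigma_k$ are positive. By the Cauchy–Schwarz inequality,

$$
\tau\ge\frac{a^2x^2}{\sigma_h}+\frac{b^2y^2}{\sigma_c}+a^2x-b^2y\ge\frac{(ax+by)^2}{\sigma}+a^2x-b^2y .
$$

Substituting $y=z+\sigma$ gives Eq. (10), and Eq. (11) follows because $R$ is increasing.

Next, $\Delta s\le N\ln(T_h/T_h')=\kappa x$, so $x\ge mz$. The right side of Eq. (10) increases with $x$ at fixed $z$ and $\sigma$, which proves the first relation in Eq. (12).

Let $\zeta(T)=\int_T^{T_h}[\mathcal C_h+\mathcal C_S(T')]\,dT'/T'$. The bound $\mathcal C_S\le N$ implies $T\le T_he^{-\zeta/(\mathcal C_h+N)}$, and hence

$$
Q_h+\Delta u=\int_0^zT\,d\zeta\le E(z).
$$

Inserting this in Eqs. (2) and (7) proves the other two relations.

Finally, put $\epsilon=\sigma/z$ and $v=\eta_C-r\epsilon$. Since $E(z)<T_hz$ and $R(y)>T_cy$, Eq. (12) implies $0<v<\eta_C$ and

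$$
\eta<(1+\kappa)v,\qquad 
P<\frac{T_hv}{A+L^2/\epsilon}=\mathcal P\big((1+\kappa)v\big).
\tag{A3}
$$

The oscillator cycles approach equality in both as $z\to0$.

The function $1/\mathcal P$ is strictly convex, and its minimum is given by Eq. (14). Thus $\mathcal P$ decreases on $[\eta_m,\eta_*)$. A cycle with efficiency at least $\eta\ge\eta_m$ has $(1+\kappa)v>\eta$, and so $P<\mathcal P(\eta)$. Oscillator cycles with $(1+\kappa)v$ slightly above $\eta$ approach this value.

### 4. The reset time

The region $z,\sigma\ge0$ where the numerator of Eq. (18) is nonnegative is compact. The ratio extends continuously to it, vanishes on its boundary, and is positive inside. It therefore has an interior maximum $P^e$.

The function $E(z)-R(z+\sigma)-P^e(Az+L^2z^2/\sigma+\tau_e)$ is strictly concave and has maximum zero, so the maximizer is unique. Its derivatives vanish when

$$
T_c'=\frac{P^eL^2z^2}{\sigma^2},\qquad T_h'-T_c'=P^e\Big(A+\frac{2L^2z}{\sigma}\Big).
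$$

The first equation is the first part of Eq. (19). Together the two give $T_h'-T_c'-AP^e=2L\sqrt{P^eT_c'}$.

By Eq. (A3), $P_m(T_h',T_c')$ is the maximum over $\epsilon$ of $(T_h'-T_c'-T_c'\epsilon)/(A+L^2/\epsilon)$. It is therefore the unique positive solution $P$ of

$$
T_h'-T_c'-AP=\min_{\epsilon>0}\Big(T_c'\epsilon+\frac{PL^2}{\epsilon}\Big)=2L\sqrt{PT_c'} .
$$

Hence $P^e=P_m(T_h',T_c')$.
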